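\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Lag}{Lag}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{\bf On the Range of the Whole Spectrum of the Laplacian\\ over Self-adjoint Boundary Conditions}
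\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu, Liu, Wu and Zhu found the range of a single eigenvalue of a Sturm--Liouville system as the self-adjoint boundary condition varies. We study the range of the whole eigenvalue sequence for the Laplacian on a bounded Lipschitz domain $\Omega\subset\R^d$, $d\ge2$. We show that every sequence whose local density exceeds the Weyl density of $\Omega$ is, apart from finitely many terms, exactly the eigenvalue sequence of a self-adjoint boundary condition. Next we show that this threshold is sharp. Finally, we characterize the sequences that occur, with no exceptional terms, on some dilate of $\Omega$. In particular, any two domains become isospectral under suitable boundary conditions.
\end{abstract}

\bigskip
\noindent{\bf AMS Subject Classification:} 35P20, 35J25, 47B25, 58J53.

\bigskip
\noindent{\bf Key Words}. Eigenvalue, boundary condition, Lagrangian subspace, inverse spectral problem, Weyl law.

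\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge 2$, be a bounded Lipschitz domain. The subject of this paper is the eigenvalue problem
\begin{equation}\label{eq:H}
-\Delta u=\lambda u\quad\text{in }\Omega
\end{equation}
under an arbitrary self-adjoint boundary condition. Let $S_0$ be the closure in $L^2(\Omega)$ of $-\Delta$ on $C_c^\infty(\Omega)$. The space of Cauchy data $\mathcal V=\dom S_0^*/\dom S_0$ carries the symplectic form $\la S_0^*u,v\ra-\la u,S_0^*v\ra$. A subspace $\Lambda\subset\mathcal V$ is Lagrangian if it equals its own annihilator. In this case the restriction $\mathcal A_\Lambda$ of $S_0^*$ to the functions with Cauchy data in $\Lambda$ is self-adjoint, and every self-adjoint extension of $S_0$ arises in this way; see \cite{BF,Gr}. We write $\Lambda_D$ for the Dirichlet condition.

Let $\Lag_c(\Omega)$ be the set of Lagrangian subspaces $\Lambda$ for which $\mathcal A_\Lambda$ is bounded below and has compact resolvent. Its eigenvalues, repeated according to multiplicity, are
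$$\lambda_1(\Lambda)\le\lambda_2(\Lambda)\le\cdots\to\infty .$$
We ask which sequences are of this form.

For Sturm--Liouville problems, the dependence of $\lambda_j$ on $\Lambda$ was studied by Kong, Wu and Zettl \cite{KWZ} and by Hu, Liu, Wu and Zhu \cite{HLWZ1,HLWZ2}. For a system of $n$ equations, \cite{HLWZ2} identifies the jumps of $\lambda_j$ with a Maslov index and shows that the range of $\lambda_j$ is the interval with endpoints $\lambda_{j-2n}(\Lambda_D)$ and $\lambda_j(\Lambda_D)$. Berkolaiko, Cox, Latushkin and Sukhtaiev \cite{BCLS} obtained sharp interlacing inequalities for all semibounded operators with finite deficiency indices. In that setting the spectrum depends on finitely many parameters, so it cannot be prescribed freely.

For \eqref{eq:H} the deficiency indices are infinite. Following Kre\u\i n \cite{Kr}, it was shown in \cite{BNW,ABN} that one can then prescribe the spectrum of an extension inside a gap of the symmetric operator; see \cite{ABMN} for several gaps. These results do not control the spectrum elsewhere. Conditions for discreteness of the spectrum, and its asymptotic behavior, are treated in \cite{GG}. If the metric or the domain varies, finitely many eigenvalues can be prescribed \cite{CdV}. We know of no earlier result that prescribes the whole spectrum on a given domain by the boundary condition.

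Throughout, $t=(t_j)_{j\ge1}$ is a nondecreasing real sequence tending to $\infty$. Let $\omega_d$ be the volume of the unit ball and $c_d=d\omega_d/(2\pi)^d$. For $\delta>0$ define the lower density
\begin{equation}\label{eq:dens}
\fD_\delta(t)=\liminf_{\kappa\to\infty}\frac{\#\{j:\ \kappa^2\le t_j<(\kappa+\delta)^2\}}{c_d\,\delta\,\kappa^{d-1}}\in[0,\infty].
\end{equation}
With this normalization, the leading term of Weyl's law for $\Omega$ has density $|\Omega|$. The main result is the following.

\begin{thm}\label{thm:main}
For every $a>|\Omega|$ there is $\delta_0=\delta_0(\Omega,a)>0$ with the following property. If $\fD_\delta(t)\ge a$ for some $\delta\le\delta_0$, then there is $\Lambda\in\Lag_c(\Omega)$ such that
$$\lambda_j(\Lambda)=t_j\quad\text{for all but finitely many } j.$$
\end{thm}

No upper bound on the density is assumed, and there is no further restriction on multiplicities or spacings. The exceptional indices are unavoidable, because $\lambda_j(\Lambda)\le\lambda_j(\Lambda_D)$ for every $j$. The second result shows that the threshold $|\Omega|$ is sharp.

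\begin{thm}\label{thm:nec}
If $\Lambda\in\Lag_c(\Omega)$ and $t_j=\lambda_j(\Lambda)$, then $\liminf_{\delta\to\infty}\fD_\delta(t)\ge|\Omega|$.
\end{thm}

For example, the two theorems give the following dichotomy.

\begin{cor}
Let $c_W=4\pi^2(\omega_d|\Omega|)^{-2/d}$ be the Weyl constant. If $0<c<c_W$, there is $\Lambda\in\Lag_c(\Omega)$ with $\lambda_j(\Lambda)=c\,j^{2/d}$ for all large $j$. If $c>c_W$, there is none.
\end{cor}

Once the size of the domain is left free, the range problem has a complete answer, with no exceptional indices.

\begin{thm}\label{thm:scale}
The following statements are equivalent.

(1) $\fD_\delta(t)>0$ for some $\delta>0$.

(2) For some $r>0$ there is $\Lambda\in\Lag_c(r\Omega)$ with $\lambda_j(\Lambda)=t_j$ for all $j\ge1$.

(3) The same holds for every sufficiently small $r>0$.
\end{thm}

Condition (1) does not involve the shape of $\Omega$. By Weyl's law with the sharp remainder \cite{Ho}, the spectrum of a closed Riemannian manifold satisfies (1) exactly when the dimension is at least $d$. This gives the next corollary.

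\begin{cor}
(1) The Laplace spectrum of a closed Riemannian manifold $M$, with multiplicities, is the spectrum of a self-adjoint boundary condition on some dilate of $\Omega$ if and only if $\dim M\ge d$.

(2) Any two bounded Lipschitz domains, of possibly different dimensions at least two, admit self-adjoint boundary conditions with the same discrete spectrum, including multiplicities.
\end{cor}

For (2), realize $(r^2t_j)$ on both domains, where $t$ satisfies condition (1) in the larger dimension and $r$ is small.

Equivalently, our theorems say when $L^2(\Omega)$ has an orthonormal basis of solutions of $-\Delta u_j=t_ju_j$. In this form they resemble the density theorems of Beurling and Landau for exponentials \cite{La}. The boundary conditions that we construct are in general nonlocal and not elliptic. We do not decide the case of density exactly $|\Omega|$.

The proof starts from the Dirichlet Laplacian on a slightly larger domain, which is an extension of $S_0$ in a larger Hilbert space in the sense of Naimark \cite{AG}. Infinitely many small rotations move the additional space into $L^2(\Omega)$, and change the square roots of the eigenvalues very little. We then split the eigenvalues into short chains, and send each chain to its targets by adjoining one dimension. Here we use the converse of Cauchy interlacing \cite{FP}. One new dimension for every $m$ eigenvalues costs a factor $1+1/m$ in density, which is why the threshold is sharp. A contraction argument removes the remaining error.

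Section 2 contains the reformulation of the problem and the estimates on the larger domain. Theorems \ref{thm:main}, \ref{thm:nec} and \ref{thm:scale} are proved in Sections 3, 4 and 5.

\section{Lagrangian subspaces and admissible pairs}

Inner products are linear in the first argument, and $(x\otimes y)u=\la u,y\ra x$. Put
$$H=L^2(\Omega),\qquad S=S_0+2,\qquad \cR=\ran S .$$
The subspace $\cR$ is closed. Let $\cH\supset H$ be a Hilbert space and let $\cC=\cH\ominus\cR$. For bounded self-adjoint operators on $\cH$ we write $G\equiv G'$ if $G-G'$ vanishes on $\cR$, that is, if $\ran(G-G')\subset\cC$.

\begin{defi}
A pair $(J,G)$ is admissible if $J:H\to\cH$ is an isometry, $G$ is a bounded self-adjoint operator on $\cH$, and
$$Jg=g,\qquad Gg=JS^{-1}g\qquad\text{for all } g\in\cR .$$
\end{defi}

The next lemma is a form of the classical description of extensions by their inverses \cite{Kr,Gr}.

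\begin{lem}\label{lem:adm}
Let $(J,G)$ be admissible with $J$ onto, and let $G'\equiv G$ be injective. Then $J^*(G')^{-1}J=\mathcal A_\Lambda+2$ for a Lagrangian subspace $\Lambda$.
\end{lem}
\begin{proof}
The operator is self-adjoint. It extends $S$, since $J^*G'JSf=f$ for $f\in\dom S$.
\end{proof}

We use two known results. For a $C^\infty$-generic bounded smooth domain in $\R^d$, the periodic billiard trajectories have measure zero (Petkov and Stojanov \cite{PS}). For such a domain $\Omega'$, the number of Dirichlet eigenvalues below $\kappa^2$ is
$$d^{-1}c_d|\Omega'|\kappa^d-\mathrm{const}\cdot\kappa^{d-1}+o(\kappa^{d-1})$$
(Ivrii \cite{Iv}). Fix such a domain with $\overline\Omega\subset\Omega'$. Its volume can be taken arbitrarily close to $|\Omega|$. Let $A=-\Delta+2$ on $\Omega'$ with the Dirichlet condition, and let $k_1\le k_2\le\cdots$ be the eigenvalues of $\sqrt A$. Then $k_1>\sqrt2$, and for every $\eta>0$
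\begin{equation}\label{eq:weyl}
\#\{j:\ \kappa\le k_j<\kappa+\eta\}=\bigl(c_d|\Omega'|\eta+o(1)\bigr)\kappa^{d-1},\qquad\kappa\to\infty .
\end{equation}

Fix $\chi\in C^\infty(\overline{\Omega'})$ with $0\le\chi\le1$, $\chi=0$ on $\Omega$ and $\chi=1$ near $\partial\Omega'$. Fix also $\zeta\in C_c^\infty(\Omega')$ with $0\le\zeta\le1$ and $\zeta=1$ near $\supp(1-\chi)$. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on these choices. The following estimate is of the kind used in control theory \cite{BZ}.

\begin{lem}\label{lem:hautus}
For $v\in\dom A$ and $\kappa\ge1$,
$$\|v\|\le C\kappa^{-1}\|(A-\kappa^2)v\|+C\|\chi v\|.$$
\end{lem}
\begin{proof}
Let $f=\zeta v$ and $g=(A-\kappa^2)f$. Rellich's identity reads
$$2\|\nabla f\|^2=\operatorname{Re}\la g,\,2x\cdot\nabla f+d\,f\ra .$$
With Poincar\'e's inequality it gives $\|f\|+\|\nabla f\|\le C\|g\|$. Since $\kappa^2\|f\|^2=\|\nabla f\|^2+2\|f\|^2-\la g,f\ra$, we get $\kappa\|f\|\le C\|g\|$.

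Now $g=\zeta(A-\kappa^2)v-[\Delta,\zeta]v$, and $\chi=1$ near $\supp\nabla\zeta$. So Caccioppoli's inequality yields
$$\|[\Delta,\zeta]v\|\le C\kappa\|\chi v\|+C\kappa^{-1}\|(A-\kappa^2)v\|.$$
Finally, $\|(1-\zeta)v\|\le\|\chi v\|$.
\end{proof}

Next we construct solutions that concentrate at a boundary point. This step needs $d\ge2$.

\begin{lem}\label{lem:phi}
There are $c_0>0$ and unit vectors $\varphi_K\in C_c^\infty(\Omega')$, defined for all large $K$, such that

(1) $(-\Delta+2)\varphi_K=0$ in $\Omega$ and $\|\varphi_K\|_{L^2(\Omega)}\ge c_0$;

(2) $\|A^s\varphi_K\|\le CK^{2s}$ for $-2\le s\le2$;

(3) $|\lambda\la(A-\lambda)^{-1}\varphi_K,\varphi_K\ra|\le C$ for $\lambda=(\kappa+i)^2$, $\kappa\ge1$.
\end{lem}
\begin{proof}
Assume $0\in\partial\Omega$. There are open cones $\Gamma_\pm$ with vertex $0$ such that, near $0$, $\Gamma_+$ lies in $\Omega$ and $\Gamma_-$ lies outside $\overline\Omega$. Let $\psi_0\ge0$ be a nonzero smooth function, supported in a closed ball in $\Gamma_-$ and radial about its center. Put $\psi=\partial_1^{\,d+12}\psi_0$. For integers $-2\le l\le2$ define functions on $\R^d$ by
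$$\widehat{f_l}(\xi)=(|\xi|^2+2K^{-2})^{l-1}\widehat\psi(\xi),\qquad F_l(x)=K^{d/2+2l}f_l(Kx).$$
Then $(-\Delta+2)F_l=F_{l+1}$, and $F_1=0$ in $\Omega$ for large $K$.

The derivatives of $\widehat{f_l}$ of order at most $d+6$ are bounded and rapidly decreasing, uniformly in $K$. Hence $|\partial^\beta f_l(x)|\le C_\beta(1+|x|)^{-d-6}$. It follows that $\|F_l\|\le CK^{2l}$ and $\|F_0\|_{H^4}\le CK^4$. It also follows that, for $l\le0$, the $H^2$ norm of $F_l$ outside a fixed neighborhood of $0$ is $O(K^{-4})$.

As $K\to\infty$, $f_0$ converges in $L^2$. Outside the ball, the limit is a nonzero multiple of a translate of $\partial_1^{\,d+12}$ of the fundamental solution of $\Delta$. This function is real analytic and does not vanish identically on $\Gamma_+$. Thus $\|F_0\|_{L^2(\Omega)}\ge c$.

Let $\varphi=\zeta F_0$ and $\varphi_K=\varphi/\|\varphi\|$. Then (1) holds and $\|A^2\varphi\|\le CK^4$. For $l=-1,-2$ we have $A^{-1}(\zeta F_{l+1})=\zeta F_l+O(K^{-4})$ in $L^2$, so $\|A^{-2}\varphi\|\le CK^{-4}$. Interpolation gives (2).

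For (3), let $R=(A-\lambda)^{-1}$, and let $R_0=(-\Delta+2-\lambda)^{-1}$ on $\R^d$. Both have norm at most $1/(2\kappa)$. Let $\mu(s)\,ds$ be the spectral measure of $-\Delta$ at $f_0$, and put $z=(\lambda-2)/K^2$. Then
$$(\lambda-2)\la R_0F_0,F_0\ra=\int_0^\infty\frac{s\mu(s)}{s-z}\,ds-\int_0^\infty\mu(s)\,ds .$$
Extended by zero, $s\mu(s)$ is Lipschitz and integrable on $\R$, uniformly in $K$. Hence the right side is uniformly bounded. We have $|\lambda|\le C|\lambda-2|$ and
$$\|\lambda R_0(F_0-\varphi)\|\le C\|F_0-\varphi\|_{H^2}\le C,$$
and likewise for $R_0^*$. Therefore $|\la R_0\varphi,\varphi\ra|\le C\kappa^{-2}$. Taking imaginary and real parts, we obtain
$$\|R_0\varphi\|\le C\kappa^{-3/2},\qquad\|\nabla R_0\varphi\|\le C\kappa^{-1/2}.$$
Choose $\zeta_1\in C_c^\infty(\Omega')$ equal to $1$ on $\supp\zeta$, and let $e=[\Delta,\zeta_1]R_0\varphi$. Then $\|e\|\le C\kappa^{-1/2}$ and $R\varphi=\zeta_1R_0\varphi+Re$. So $\|R^*\varphi\|=\|R\varphi\|\le C\kappa^{-3/2}$, and
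$$\la R\varphi,\varphi\ra=\la R_0\varphi,\varphi\ra+\la e,R^*\varphi\ra=O(\kappa^{-2}).$$
This proves (3).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

In this section
$$\cH=L^2(\Omega')\oplus\cN,$$
where $\cN$ is an $\ell^2$ space and $H$ is embedded by extension by zero. The subspace $\cC$ contains $\cN$, all functions vanishing on $\Omega$, and all $\varphi_K$. The inclusion of $H$ and the operator $A^{-1}\oplus0$ form an admissible pair. Our first task is to make the isometry onto. The next lemma describes the main change that this will cause in $A$.

\begin{lem}\label{lem:A1}
There are $\alpha_0,h_0>0$ with the following property. Let $K_1\ge2$ be large, $K_{n+1}\ge K_n^4$, $\phi_n=\varphi_{K_n}$ and $0<\alpha\le\alpha_0$. Put
$$P=I-\alpha\sum_n\phi_n\otimes\phi_n,\qquad A_1=P^{-1}AP^{-1}.$$
Then, with constants independent of $(K_n)$ and $\alpha$,

(1) $\dom A_1=\dom A$ and $c\|Au\|\le\|A_1u\|\le C\|Au\|$;

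(2) the eigenvalues $k_j'$ of $\sqrt{A_1}$ satisfy $|k_j'-k_j|\le C\alpha$;

(3) $\la\chi u,u\ra\ge c\|u\|^2$ whenever $u$ belongs to the spectral subspace of $\sqrt{A_1}$ for an interval of length at most $h_0$.
\end{lem}
\begin{proof}
Consider the three sequences $(\phi_n)$, $(K_n^{-2}A\phi_n)$ and $(K_n^2A^{-1}\phi_n)$. By Lemma \ref{lem:phi} (2), their Gram matrices have entries $O(K_i^2/K_j^2)$ for $i\le j$, so these matrices are bounded on $\ell^2$. Hence the operator $\Phi:(x_n)\mapsto\sum x_n\phi_n$ is bounded, and so is $A\Phi\Phi^*A^{-1}$. For small $\alpha$, the operator $P=I-\alpha\Phi\Phi^*$ is therefore invertible on $L^2(\Omega')$ and on $\dom A$. This proves (1).

Let $\kappa\ge1$, $\lambda=(\kappa+i)^2$ and $R=(A-\lambda)^{-1}$. Since $\lambda R=AR-I$, for $i<j$ we have
$$|\lambda\la R\phi_i,\phi_j\ra|+|\lambda\la R\phi_j,\phi_i\ra|\le C\|A^2\phi_i\|\,\|A^{-1}\phi_j\|\le CK_j^{-1}.$$
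Combine this with Lemma \ref{lem:phi} (3) and the identity $\operatorname{Im}R=2\kappa R^*R$. We obtain
\begin{equation}\label{eq:lap}
\|\Phi^*R\Phi\|\le C\kappa^{-2},\qquad\|R\Phi\|=\|\Phi^*R\|\le C\kappa^{-3/2}.
\end{equation}
Write $P^2=I-\Phi\beta\Phi^*$, where $\beta=2\alpha-\alpha^2\Phi^*\Phi$ has norm at most $C\alpha$. Let $M_s=I-s\Phi\beta\Phi^*$ for $0\le s\le1$. We claim that
\begin{equation}\label{eq:small}
\|(A-\kappa^2M_s)v\|\le\kappa\|v\|\quad\Longrightarrow\quad\|\Phi^*v\|\le C\kappa^{-1/2}\|v\|.
\end{equation}
Indeed, $(A-\lambda)v=f-s\kappa^2\Phi\beta\Phi^*v$ with $\|f\|\le C\kappa\|v\|$. Applying $\Phi^*R$ and using \eqref{eq:lap} gives
$$\|\Phi^*v\|\le C\kappa^{-1/2}\|v\|+C\alpha\|\Phi^*v\|,$$
and the claim follows for small $\alpha$.

The eigenvalues $k_j(s)^2\ge1$ of $Av=k^2M_sv$ are continuous and piecewise analytic in $s$, with $k_j(0)=k_j$ and $k_j(1)=k_j'$. For a suitable eigenvector $v$, \eqref{eq:small} gives
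$$\Bigl|\frac{d}{ds}k_j(s)\Bigr|=\frac{k_j(s)\,|\la\beta\Phi^*v,\Phi^*v\ra|}{2\la M_sv,v\ra}\le C\alpha .$$
This proves (2).

For (3), take $\kappa\ge1$ in the interval and put $v=P^{-1}u$. Then $(A-\kappa^2M_1)v=P(A_1-\kappa^2)u$ has norm at most $Ch_0\kappa\|v\|$. Let $v_1=v+\kappa^2R\Phi\beta\Phi^*v$. By \eqref{eq:lap} and \eqref{eq:small}, $\|v_1-v\|\le C\alpha\|v\|$. Moreover,
$$(A-\kappa^2)v_1=(A-\kappa^2M_1)v+(\lambda-\kappa^2)(v_1-v).$$
Since $\|v_1-u\|\le C\alpha\|u\|$, Lemma \ref{lem:hautus} applied to $v_1$ yields
$$\|u\|\le C(h_0+\alpha)\|u\|+C\|\chi u\|.$$
For small $h_0$ and $\alpha_0$ this implies (3), because $\chi\ge\chi^2$.
\end{proof}

\begin{prop}\label{prop:absorb}
Let $0<\alpha\le\alpha_0$ and $\varepsilon>0$. Let $\rho_\cN\ge1$ be a diagonal operator on $\cN$, and put $\rho_0=A^{3/4}\oplus\rho_\cN$. There is an admissible pair $(J,G)$ with $J$ onto and
$$G=(A_1^{-1}\oplus0)+D,\qquad\|\rho_0D\rho_0\|\le\varepsilon,$$
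where $A_1$ is as in Lemma \ref{lem:A1}.
\end{prop}
\begin{proof}
Let $\cD$ be the direct sum of $\dom A^2$ and the finitely supported sequences in $\cN$. By Lemma \ref{lem:phi} (2),
\begin{equation}\label{eq:weak}
\la\varphi_K,x\ra=O(K^{-4})\quad\text{for each }x\in\cD .
\end{equation}
In particular $\varphi_K\to0$ weakly. Write $\alpha=1-\cos\theta$ with $0<\theta<\pi/2$.

We construct admissible pairs $(J_n,G_n)$, starting from the inclusion $J_0$ and $G_0=A^{-1}\oplus0$. Each $J_n$ will be the restriction to $H$ of a finite product of rotations in two-dimensional subspaces of $\cD$. Each $G_n-G_0$ will be a finite sum of operators $x\otimes y$ with $x,y\in\cD$. Since $\cD\cap H^\perp$ is dense in $H^\perp$, the space $\cD\cap(J_nH)^\perp$ is then dense in $(J_nH)^\perp$.

\emph{Step 1: one rotation.} Let $z\in\cD\cap(J_{n-1}H)^\perp$ be a unit vector. Then $z\in\cC$. For large $K$, let $w\in\cC\cap\cD$ be the normalization of $\varphi_K-\la\varphi_K,z\ra z$. Let $U$ be the rotation
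$$Uw=\cos\theta\,w+\sin\theta\,z,\qquad Uz=\cos\theta\,z-\sin\theta\,w,$$
with $U=I$ on $\{w,z\}^\perp$. Put $y=Uw-w=-\alpha w+\sin\theta\,z$ and
$$J_n=UJ_{n-1},\qquad G_n=G_{n-1}+y\otimes G_{n-1}w+G_{n-1}w\otimes y .$$
Since $z\perp J_{n-1}H$, we have
\begin{equation}\label{eq:Jn}
J_nf=J_{n-1}f+\la J_{n-1}f,w\ra y,\qquad f\in H .
\end{equation}
As $w,y\in\cC$, it follows that $(J_n,G_n)$ is admissible. Also $J_nf\to J_{n-1}f$ as $K\to\infty$, for each fixed $f$.

By \eqref{eq:weak}, both $\|\rho_0(w-\varphi_K)\|$ and $\|\rho_0(G_{n-1}w-A^{-1}\varphi_K)\|$ are $O(K^{-4})$. Furthermore, $\|\rho_0\varphi_K\|\le CK^{3/2}$ and $\|\rho_0A^{-1}\varphi_K\|\le CK^{-1/2}$. Therefore
\begin{equation}\label{eq:Gn}
G_n-G_{n-1}=-\alpha\bigl(\varphi_K\otimes A^{-1}\varphi_K+A^{-1}\varphi_K\otimes\varphi_K\bigr)+D_n,
\end{equation}
where $\|\rho_0D_n\rho_0\|\to0$ as $K\to\infty$.

\emph{Step 2: approaching a given vector.} Let $q\in H$ be the restriction of $\varphi_K$ to $\Omega$. Then $\|q\|\ge c_0$ and $q\to0$ weakly. Since $J_{n-1}-J_0$ has finite rank, $\|J_{n-1}q-q\|\to0$. So \eqref{eq:Jn} gives $\la J_nq,z\ra=\|q\|^2\sin\theta+o(1)$, and
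$$\dist(z,J_nH)^2\le1-c_0^2\sin^2\theta+o(1).$$
Given $x\notin J_{n-1}H$, write $x=J_{n-1}f+x'$ with $x'\perp J_{n-1}H$. Choose $z$ close to $x'/\|x'\|$. Then, for all sufficiently large $K$,
\begin{equation}\label{eq:gain}
\dist(x,J_nH)\le\bigl(1-\tfrac14c_0^2\sin^2\theta\bigr)\dist(x,J_{n-1}H).
\end{equation}

\emph{Step 3: the limit.} Fix dense sequences $(x_p)$ in $\cH$ and $(g_i)$ in $H$. At stage $p$, repeat the rotation with $x=x_p$ until $\|J_nf_p-x_p\|<1/p$ for some $f_p\in H$. By \eqref{eq:gain}, this takes finitely many steps. If step $n$ belongs to stage $p$, take $K=K_n\ge K_{n-1}^4$ so large that, in addition,
$$\|\rho_0D_n\rho_0\|\le2^{-n}\varepsilon,\qquad\|(J_n-J_{n-1})f\|\le2^{-n-p}$$
for all $f\in\{g_1,\dots,g_n,f_1,\dots,f_{p-1}\}$.

Then $J_n$ converges strongly to an isometry $J$, and $\|Jf_p-x_p\|\le1/p+2^{-p}$. Hence $J$ is onto. By \eqref{eq:Gn}, $G_n$ converges in norm to
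$$G_\infty=\bigl(A^{-1}-\alpha\Phi\Phi^*A^{-1}-\alpha A^{-1}\Phi\Phi^*\bigr)\oplus0+D,\qquad D=\sum_nD_n,$$
and $(J,G_\infty)$ is admissible. The operator $\alpha^2\Phi\Phi^*A^{-1}\Phi\Phi^*$ has range in $\cC$, so we may add it to $G_\infty$. The result is $G$, because $A_1^{-1}=PA^{-1}P$.
\end{proof}

We now turn to the eigenvalues.

\begin{defi}\label{def:int}
Let $m\ge1$ and $\eta>0$. A sequence $\tau_j\ge1$ tending to $\infty$ is $(m,\eta)$-interlacing if the indices of $(k_j)$ can be partitioned into sets of size at most $m$, called chains, with the following property. To each chain $\{j_1,\dots,j_p\}$ one can assign indices $i_0,\dots,i_p$, no index being used twice, so that
$$\tau_{i_0}<k_{j_1}<\tau_{i_1}<\cdots<k_{j_p}<\tau_{i_p},$$
consecutive numbers in this list differ by at least $\eta$, and $\tau_{i_p}-\tau_{i_0}\le5m\eta$.
\end{defi}

Any number of the $\tau_j$ may remain unused.

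\begin{prop}\label{prop:exact}
For each $m$ there is $\eta_0\in(0,1/10)$ with the following property. If $\eta\le\eta_0$ and $(\tau_j)$ is $(m,\eta)$-interlacing, then there is $\Lambda\in\Lag_c(\Omega)$ whose eigenvalues, with multiplicities, are exactly the numbers $\tau_j^2-2$.
\end{prop}

We prepare the proof. Until it is complete, constants may depend on $m$, but not on $\eta$ or $(\tau_j)$. Put $h_1=\min\{h_0/5,1/100\}$ and assume $20m\eta\le h_1$.

A \emph{block} is either a chain together with its assigned indices, or a single unused index. For a block $b$, let $\kappa_b$ be the least $\tau_i$ in it. Let $\cN$ have an orthonormal basis $(n_b)$ indexed by the blocks, and set $\rho_\cN n_b=\kappa_b^{3/2}n_b$. Apply Proposition \ref{prop:absorb} with $\varepsilon=\eta^2$ and with $\alpha$ so small that $|k_j'-k_j|\le\eta/2$. This gives $J$, $G$, $A_1$ and $D$.

Fix an orthonormal eigenbasis of $A_1$. Let $\cH_b$ be spanned by $n_b$ and the eigenfunctions whose indices lie in the chain of $b$, if there is one. Then $\cH=\bigoplus_b\cH_b$. Define $\rho=\kappa_b^{3/2}$ on $\cH_b$. By Lemma \ref{lem:A1} (1) and interpolation,
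$$c\|\rho_0x\|\le\|\rho x\|\le C\|\rho_0x\|.$$

Let $\fB$ be the Banach space of operators $B=\rho^{-1}B'\rho^{-1}$ with $B'$ bounded, normed by $|B|=\|B'\|$. Let $\fA$ be the Banach algebra of bounded operators $Z$ such that $Z$ and $Z^*$ preserve $\dom\rho$, with
$$\|Z\|_\fA=\max\{\|Z\|,\ \|\rho Z\rho^{-1}\|,\ \|\rho Z^*\rho^{-1}\|\}.$$
Then $|ZB|,|BZ|\le\|Z\|_\fA|B|$, and $|D|\le C\eta^2$. Let $\Pi$ be the orthogonal projection onto $\cN$, and let $X=\chi\oplus I_\cN$. Both have range in $\cC$. We have $\|\Pi\|_\fA=1$, and $\|X\|_\fA\le C$ because $\chi$ acts boundedly on $\dom A$.

\begin{lem}\label{lem:model}
There is a self-adjoint operator $T=\bigoplus_bT_b$ with an orthonormal eigenbasis $(e_i)$, where $e_i\in\cH_b$ if $i$ belongs to $b$, such that
$$Te_i=\tau_i^{-2}e_i,\qquad\|\Pi e_i\|\ge c,\qquad G\equiv T-V-V^*+D .$$
Here $V=V\Pi$ and $|V|\le C\eta$.
\end{lem}
\begin{proof}
For an unused index $i$, take $T_b=\tau_i^{-2}$. For a chain, put $g_l=(k'_{j_l})^{-2}$ and $\gamma_l=\tau_{i_l}^{-2}$. These numbers interlace, and their mutual distances lie between $c\eta\kappa_b^{-3}$ and $C\eta\kappa_b^{-3}$. Hence
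$$\frac{\prod_{l=1}^p(z-g_l)}{\prod_{l=0}^p(z-\gamma_l)}=\sum_{l=0}^p\frac{a_l}{z-\gamma_l},\qquad a_l\ge c,\quad\sum_la_l=1 .$$
By Cramer's rule, the compression of $\operatorname{diag}(\gamma_l)$ to the orthogonal complement of the unit vector $(\sqrt{a_l})$ has eigenvalues $g_1,\dots,g_p$. Identify this vector with $n_b$, and identify the eigenvectors of the compression with the corresponding eigenfunctions of $A_1$. This defines $T_b$.

We have $(I-\Pi)T(I-\Pi)=A_1^{-1}\oplus0$ and $\Pi T\Pi\equiv0$. Put $V=(I-\Pi)T\Pi$. Its norm on $\cH_b$ is at most $\|T_b-\kappa_b^{-2}\|\le C\eta\kappa_b^{-3}$.
\end{proof}

By Lemma \ref{lem:adm}, it remains to find a unitary operator $U$ with $UTU^*\equiv G$. The next two lemmas solve the linearized equation.

\begin{lem}\label{lem:syl}
Let $0<h\le1/100$. Let $E_n$ be the orthogonal projections given by a partition of the basis $(e_i)$, such that $nh\le\tau_i\le(n+\frac54)h$ for $e_i\in\ran E_n$. Put $E_n^+=E_{n-1}+E_n+E_{n+1}$. Suppose that $Q=Q^*$, $\|Q\|_\fA\le C$ and $E_n^+QE_n^+\ge cE_n^+$. For $B\in\fB$ define
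\begin{equation}\label{eq:Y}
Y=\sum_n(E_n^+QE_n^+)^{-1}E_n^+BE_n,
\end{equation}
where the inverse is taken on $\ran E_n^+$. Then $|Y|\le C|B|$ and
$$B=QY+[Z,T],\qquad\|Z\|_\fA\le Ch^{-1}|B|,$$
with $Z$ depending linearly on $B$.
\end{lem}
\begin{proof}
Only indices with $E_n\ne0$ matter. On $\ran E_n^+$ the operator $\rho$ is comparable to $(nh)^{3/2}$, so each term of \eqref{eq:Y} has $\fB$-norm at most $C|B|$. Terms whose indices are congruent modulo $3$ have orthogonal ranges and orthogonal initial spaces. Hence $|Y|\le C|B|$. The operator $F=B-QY$ satisfies $|F|\le C|B|$ and $E_n^+FE_n=0$.

Put $\sigma_n=(n+\frac58)h$ and $T_n=T-\sigma_n^{-2}$. We have $|\tau_i-\sigma_n|\le5h/8$ on $\ran E_n$, and $|\tau_i-\sigma_n|\ge11h/8$ on $\ran(I-E_n^+)$. Let $L_n$ be the inverse of $T_n$ on the latter space, extended by zero. Since $\tau_i\ge1$ and $h\le1/100$, we get $\|L_n\|\,\|T_nE_n\|\le1/2$. Therefore
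$$Z_n=-\sum_{l\ge0}L_n^{l+1}FE_nT_n^l=L_n\rho^{-1}F_n\rho^{-1}E_n,\qquad\|F_n\|\le2|F|,$$
and $[Z_n,T]=FE_n$.

Let $Z=\sum_nZ_n$, at first as a matrix in the basis $(e_i)$. The adjoints of the operators $\rho Z_n\rho^{-1}=L_nF_n\rho^{-2}E_n$ have orthogonal ranges. Thus
$$\|\rho Z\rho^{-1}\|^2\le C|F|^2\Bigl\|\sum_n\sigma_n^{-6}L_n^2\Bigr\| .$$
For $\tau\ne\sigma_n$ we have
$$\frac{\sigma_n^{-3}}{|\tau^{-2}-\sigma_n^{-2}|}\le\frac{\tau}{\sigma_n|\tau-\sigma_n|}\le\frac1{|\tau-\sigma_n|}+\frac1{\sigma_n}.$$
The squares of these numbers, summed over $\sigma_n\ge1/2$ with $|\tau-\sigma_n|\ge h$, give at most $Ch^{-2}$. Hence $\|\rho Z\rho^{-1}\|\le Ch^{-1}|F|$.

The adjoint matrix of $Z$ is obtained by the same construction from $-F^*$, so it satisfies the same bound. Interpolation then bounds $\|Z\|$, and $[Z,T]=F$.
\end{proof}

\begin{lem}\label{lem:lin}
(1) If $W=W\Pi\in\fB$, there is $Z=-Z^*$ with
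$$[Z,T]\equiv W+W^*,\qquad\|Z\|_\fA+|[Z,T]|\le C|W|.$$

(2) If $B=B^*\in\fB$, there is $Z(B)=-Z(B)^*$ with
$$[Z(B),T]\equiv B,\qquad\eta\|Z(B)\|_\fA+|[Z(B),T]|\le C|B|.$$

Both solutions depend real-linearly on the data.
\end{lem}
\begin{proof}
(1) Take $h=h_1$ and $Q=X$, and let $E_n$ project onto the sum of the spaces $\cH_b$ with $nh\le\kappa_b<(n+1)h$. The hypotheses of Lemma \ref{lem:syl} follow from $20m\eta\le h_1$ and Lemma \ref{lem:A1} (3). Thus $W=XY+[Z',T]$. These $E_n$ commute with $\Pi$, so \eqref{eq:Y} gives $Y=Y\Pi$. Consequently $XY$ and its adjoint both have range in $\cC$. Take $Z=Z'-Z'^*$.

(2) Take $h=\eta/10$ and $Q=\Pi$, and let $E_n$ project onto the span of the $e_i$ with $nh\le\tau_i<(n+1)h$. Then $\ran E_n^+$ contains at most one $e_i$ from each block. So $E_n^+\Pi E_n^+$ is diagonal, with entries $\|\Pi e_i\|^2\ge c$. Lemma \ref{lem:syl} gives $B/2=\Pi Y+[Z',T]$. Hence
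$$B=W+W^*+[Z'-Z'^*,T],\qquad W=Y^*\Pi .$$
Now apply (1) to $W$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
For $Z=-Z^*$ with $\|Z\|_\fA\le1$ and $[Z,T]\in\fB$, write
$$e^ZTe^{-Z}=T+[Z,T]+N(Z),\qquad N(Z)=\int_0^1\bigl(e^{sZ}[Z,T]e^{-sZ}-[Z,T]\bigr)\,ds .$$
Then $N(0)=0$, and for two such operators
\begin{equation}\label{eq:N}
|N(Z)-N(Z')|\le C\|Z-Z'\|_\fA\,|[Z,T]|+C\|Z'\|_\fA\,|[Z-Z',T]| .
\end{equation}
By Lemma \ref{lem:lin} (1), there is $Z_0=-Z_0^*$ with
$$[Z_0,T]\equiv-V-V^*,\qquad\|Z_0\|_\fA+|[Z_0,T]|\le C\eta .$$
For $B=B^*$ with $|B|\le\eta^{3/2}$, put $Z_1=Z(B)$ and $U=e^{Z_0}e^{Z_1}$. Lemmas \ref{lem:model} and \ref{lem:lin} (2) give
$$UTU^*-G\equiv B-D+\Psi(B),$$
where
$$\Psi(B)=N(Z_0)+\bigl(e^{Z_0}[Z_1,T]e^{-Z_0}-[Z_1,T]\bigr)+e^{Z_0}N(Z_1)e^{-Z_0}.$$
Here $\|Z_1\|_\fA\le C\eta^{1/2}$ and $|[Z_1,T]|\le C\eta^{3/2}$. The operator $\Psi(B)$ is self-adjoint, and by \eqref{eq:N},
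$$|\Psi(B)|\le C\eta^2,\qquad|\Psi(B)-\Psi(B')|\le C\eta^{1/2}|B-B'| .$$
Recall that $|D|\le C\eta^2$. For small $\eta_0$, the map $B\mapsto D-\Psi(B)$ is therefore a contraction of the set $\{B=B^*:|B|\le\eta^{3/2}\}$ into itself. At its fixed point, $UTU^*\equiv G$.

By Lemma \ref{lem:adm}, $J^*UT^{-1}U^*J=\mathcal A_\Lambda+2$ for some $\Lambda$. The vectors $J^*Ue_i$ form an orthonormal basis of $H$ and are eigenfunctions of $\mathcal A_\Lambda$ with eigenvalues $\tau_i^2-2$.
\end{proof}

The main theorem now follows by counting.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $\Omega'$ as in Section 2, a number $a'$ and an integer $m$ such that
$$|\Omega'|<a',\qquad a'(1+1/m)<a .$$
Let $\eta=\eta_0$ be given by Proposition \ref{prop:exact}, and choose $\delta_0>0$ with $a(1-\delta_0/\eta)>a'(1+1/m)$. Suppose that $\fD_\delta(t)\ge a$ with $\delta\le\delta_0$. After changing finitely many terms, we may assume $t_1\ge-1$. Put
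$$\tau_j=\sqrt{t_j+2},\qquad I_n=[n\eta,(n+1)\eta),\qquad v_n=c_d\,\eta\,(n\eta)^{d-1}.$$
As $n\to\infty$, the interval $I_n$ contains $(|\Omega'|+o(1))v_n$ of the $k_j$, by \eqref{eq:weyl}. It contains at least $(a(1-\delta/\eta)-o(1))v_n$ of the $\tau_j$, by \eqref{eq:dens}.

For each $n\ge n_0$, form $\lceil a'v_n/m\rceil$ empty lists. Each of these lists has one place for a number $\tau_i$ in each of $I_n,I_{n+4},\dots,I_{n+4m}$. It also has one place for a number $k_j$ in each of $I_{n+2},I_{n+6},\dots,I_{n+4m-2}$.

Altogether, $I_n$ has at most $(m+1)\lceil a'v_n/m\rceil$ places of the first kind. For large $n_0$ we can fill all of them, using distinct indices, and leave infinitely many indices unused. For large $n$, $I_n$ has $(a'+o(1))v_n$ places of the second kind, so all but finitely many $k_j$ can be placed. Whenever a place of the second kind stays empty, remove the $\tau_i$ that follows it in its list. Discard the lists that contain no $k_j$. The remaining lists satisfy the conditions of Definition \ref{def:int}.

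Each of the finitely many $k_j$ not yet placed forms a chain by itself. For each of them, replace two unused terms $\tau_i$ by $k_j-\eta$ and $k_j+\eta$. The resulting sequence is $(m,\eta)$-interlacing, so Proposition \ref{prop:exact} applies to it. Only finitely many terms were changed, and none was added or removed. Hence $\lambda_j(\Lambda)=t_j$ for all large $j$.
\end{proof}

\section{Proof of Theorem \ref{thm:nec}}

We use trial functions that satisfy every boundary condition.

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Fix $0<\varepsilon<1/4$. Choose finitely many disjoint open cubes in $\Omega$ with total volume at least $(1-\varepsilon)|\Omega|$. On each cube $Q$, choose $\zeta_Q\in C_c^\infty(Q)$ with $0\le\zeta_Q\le1$ such that the mean of $1-\zeta_Q^2$ over $Q$ is at most $\varepsilon^2$. In this proof $C$ may depend on these choices, but not on $\delta$ or $\kappa$.

Let $\sigma=\kappa+\delta/2$. Let $F_Q$ be the span of the $Q$-periodic exponentials $e^{i\xi\cdot x}$ with $\bigl||\xi|-\sigma\bigr|\le(1-2\varepsilon)\delta/2$. Comparing the number of lattice points with the volume of a slightly thinner shell, we get
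$$\dim F_Q\ge c_d|Q|\bigl((1-2\varepsilon)\delta-C\bigr)\kappa^{d-1}.$$
The compression of $1-\zeta_Q^2$ to $F_Q$ is nonnegative and has trace at most $\varepsilon^2\dim F_Q$. So there is a subspace $F_Q'\subset F_Q$ of dimension at least $(1-\varepsilon)\dim F_Q$ on which $\|\zeta_Qu\|^2\ge(1-\varepsilon)\|u\|^2$.

Take $\delta$ large and then $\kappa$ large. For $u\in F_Q'$,
$$\|(-\Delta-\sigma^2)(\zeta_Qu)\|\le\bigl((1-2\varepsilon)\delta+C\bigr)\sigma\|u\|\le(1-\varepsilon)\delta\sigma\|\zeta_Qu\| .$$
The space $\bigoplus_Q\zeta_QF_Q'$ lies in $C_c^\infty(\Omega)\subset\dom\mathcal A_\Lambda$, and its summands have disjoint supports. By the spectral theorem, $\mathcal A_\Lambda$ has at least $\sum_Q\dim F_Q'$ eigenvalues within distance $(1-\varepsilon)\delta\sigma$ of $\sigma^2$. For large $\kappa$ they lie in $[\kappa^2,(\kappa+\delta)^2)$. Therefore
$$\fD_\delta(t)\ge(1-\varepsilon)^2(1-2\varepsilon-C/\delta)\,|\Omega| .$$
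Let $\delta\to\infty$ and then $\varepsilon\to0$.
\end{proof}

The last bound does not depend on $\Lambda$. It shows that a sequence with $\sqrt{t_j}\in L\mathbf Z$ cannot occur when $L$ is large, however large its multiplicities are. Thus Theorem \ref{thm:main} needs an upper bound on $\delta$.

\section{Proof of Theorem \ref{thm:scale}}

Here chains of length one suffice.

\begin{proof}[Proof of Theorem \ref{thm:scale}]
Clearly (3) implies (2), and (2) implies (1) by Theorem \ref{thm:nec}.

Assume (1). Fix $\Omega'$ as in Section 2 and take $m=1$. Choose $\eta\le\eta_0$ with $k_1-3\eta>\sqrt2$, and let $I_n=[n\eta,(n+1)\eta)$. For small $r$, the numbers
$$\tau_j=\sqrt{r^2t_j+2}$$
are well defined and at least $1$.

Let $n\eta\ge k_1-3\eta$. The condition $\tau_j\in I_n$ says that $\sqrt{t_j}$ lies in an interval of length at least $\eta/r$, whose left endpoint is at least $cn/r$. By (1), for all small $r$ and all these $n$,
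$$\#\{j:\tau_j\in I_n\}\ge c\,r^{-d}n^{d-1},$$
where $c>0$ is independent of $r$ and $n$. On the other hand, by \eqref{eq:weyl}, the set $I_{n-2}\cup I_{n+2}$ contains at most $Cn^{d-1}$ of the $k_j$.

Hence, for small $r$, we can assign to each $k_j\in I_n$ one $\tau_i\in I_{n-2}$ and one $\tau_{i'}\in I_{n+2}$, without using any index twice. So $(\tau_j)$ is $(1,\eta)$-interlacing. By Proposition \ref{prop:exact}, $(r^2t_j)$ is exactly the eigenvalue sequence of a self-adjoint boundary condition on $\Omega$. Dilation by $r$ gives a boundary condition on $r\Omega$ with eigenvalue sequence $(t_j)$. This proves (3).
\end{proof}

\end{document}
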